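\documentclass[oneside,english]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Diag}{Diag}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\tB}{\widetilde B}

\begin{document}

\title[A short proof of the outlier theorem]{A short proof of the outlier
theorem for deformed unitarily invariant models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Belinschi, Bercovici, Capitaine and
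F\'evrier on the outliers, and their eigenvectors, of sums and products of
spiked unitarily invariant matrices. An elementary inequality shows that the
number of outliers near a point is the rank of an atom of one matrix-valued
spectral measure. The resolvent then has to be computed only near infinity.
The same argument covers all three models and all multiplicities. We also
correct one eigenvector formula for products of nonnegative matrices.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Let $A_N$ and $B_N$ be deterministic $N\times N$ matrices whose eigenvalue
distributions approach compactly supported measures $\mu$ and $\nu$. Let $U_N$
be a Haar unitary matrix and put $\tB_N=U_N^*B_NU_N$. We consider
\begin{itemize}
\item the additive model $X_N=A_N+\tB_N$, with $A_N,B_N$ Hermitian;
\item the positive model $X_N=A_N^{1/2}\tB_NA_N^{1/2}$, with $A_N,B_N\ge0$;
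\item the unitary model $X_N=A_N\tB_N$, with $A_N,B_N$ unitary.
\end{itemize}
By Voiculescu's theorem \cite{V91}, the eigenvalue distribution of $X_N$
approaches $\mu\boxplus\nu$ in the first case and $\mu\boxtimes\nu$ in the
others. Call the support of this limit $K$. If all eigenvalues of $A_N$ and
$B_N$ approach $\supp\mu$ and $\supp\nu$, then all eigenvalues of $X_N$
approach $K$, by a theorem of Collins and Male \cite{CM}. A few eigenvalues of
$A_N$ or $B_N$ away from these supports, called \emph{spikes}, may produce
eigenvalues of $X_N$ away from $K$, called \emph{outliers}.

This effect was studied for sample covariance matrices in \cite{BBP}, and for
finite rank perturbations of invariant matrices in \cite{BGN}. Its link with
free subordination appeared in \cite{CDFF,Cap}. For the three models above,
Belinschi, Bercovici, Capitaine and F\'evrier \cite{BBCF} found the location
and number of the outliers and the overlaps of their eigenvectors with those of
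the spikes. They locate the eigenvalues by the determinant method of \cite{BGN}
and Hurwitz's theorem, adding the spikes of $A_N$ and of $B_N$ in two stages.
They treat the eigenvectors separately, by resolvent estimates up to the
spectrum, and reach multiple outliers by perturbation. The result has since
been extended to polynomials, with spikes in one matrix, by linearization
\cite{BBC}. For the positive model it has been refined by local laws, under
regularity assumptions \cite{DJ}.

The work closest to ours is that of Noiry \cite{Noiry} and of C\'ebron,
Dahlqvist and Gabriel \cite{CDG}. Noiry observed, for Wigner and Wishart
models, that an atom of the limiting spectral measure in the direction of a
spike forces an outlier. In \cite[Theorem 1.3]{CDG} this idea is applied to the
additive model. It gives at least one eigenvalue near each predicted point,
together with a summed overlap. The converse, that there are no further
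outliers, is obtained in those papers by interlacing, for perturbations of rank
one.

Here we supply the converse, with exact multiplicities, by an elementary lemma,
and obtain the whole theorem of \cite{BBCF} from it. We rely on two external
results, both also used in \cite{BBCF}: the Collins--Male theorem for models
without spikes, and concentration of Haar measure. We use no result of
\cite{BBCF}. One clause of their theorem for the positive model is false as
printed. We prove its corrected form and give a counterexample to the printed
one (Example \ref{ex}).

\subsection{Heuristics}
Consider the additive model. Let the columns of $V$ be the eigenvectors of
$A_N$ and $\tB_N$ that belong to spikes, and let $X'$ be the model with its
spikes removed. If $X\xi=\lambda\xi$ and $\lambda$ is at distance at least
$\delta$ from the spectrum of $X'$, then
\[
\delta\|\xi\|\le\|(\lambda-X')\xi\|=\|(X-X')\xi\|\le C\|V^*\xi\|.
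\]
So every outlier eigenvector has a definite overlap with the columns of $V$.
The same holds for combinations of eigenvectors with nearby eigenvalues. If
$\Pi$ is the spectral projection of $X$ for a small disc outside $K$, it
follows that the fixed-size matrix $V^*\Pi V$ has the same rank as $\Pi$, and
that this rank cannot drop as $N\to\infty$. The limit of $V^*\Pi V$ therefore
gives both the number of outliers and the overlaps. Finding this limit is a
question of weak convergence of measures, which is settled by the resolvent at
large $z$.

Section 2 states the results, and Section 3 recalls what we need from free
probability. Section 4 contains the counting lemma and the resolvent
computation. Section 5 combines them.

\section{Notation and statements of the main results}

For a normal matrix $X$ we write $\sigma(X)$ for its spectrum and $E_X$ for its
spectral measure. The normalized trace is $\tr=N^{-1}\Tr$, the standard basis
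is $(e_i)$, and $K_\varepsilon$ is the $\varepsilon$-neighbourhood of a set
$K$. Let $\Gamma$ be $\R$, $[0,\infty)$ or the unit circle $\T$, according to
the model. The measures $\mu,\nu$ are compactly supported probability measures
on $\Gamma$. As in \cite{BBCF}, neither is a point mass.

Fix $\theta_1,\dots,\theta_p\in\Gamma\setminus\supp\mu$ and
$\tau_1,\dots,\tau_q\in\Gamma\setminus\supp\nu$, with repetitions allowed. We
assume that
\begin{itemize}
\item the empirical eigenvalue distribution of $A_N$ converges weakly to $\mu$;
\item the eigenvalues of $A_N$ are $\theta_1,\dots,\theta_p$ and $N-p$ further
numbers, whose maximal distance to $\supp\mu$ tends to zero;
\item the same holds for $B_N$, with $\nu$ and $\tau_1,\dots,\tau_q$.
\end{itemize}
The projections onto the spike eigenvectors are
\[
P_N=E_{A_N}(\{\theta_1,\dots,\theta_p\}),\qquad
Q_N=E_{\tB_N}(\{\tau_1,\dots,\tau_q\}).
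\]
The subordination functions $\omega_1,\omega_2$ are recalled in Section 3. For
$n=1,2$ we set
\begin{equation}\label{Omega}
\begin{aligned}
\Omega_n(z)&=\omega_n(z),& c_n(z)&=\frac1{\omega_n'(z)}
&&\text{(additive model)},\\
\Omega_n(z)&=\frac1{\omega_n(1/z)},& c_n(z)&=\frac{z\,\omega_n(1/z)}{\omega_n'(1/z)}
&&\text{(multiplicative models)}.
\end{aligned}
\end{equation}
These functions are meromorphic on $\C\setminus K$ (Lemma \ref{lem:cont}). For
$\rho\notin K$ let
\[
k(\rho)=\#\{i:\Omega_1(\rho)=\theta_i\},\qquad
\ell(\rho)=\#\{j:\Omega_2(\rho)=\tau_j\},
\]
and put $K'=K\cup\{\rho\notin K:k(\rho)+\ell(\rho)>0\}$.

\subsection{Additive perturbations}
Here $K=\supp(\mu\boxplus\nu)$.

\begin{thm}[{\cite[Theorem 2.1]{BBCF}}]\label{thm:add}
In the additive model, the following assertions hold almost surely.
\begin{enumerate}
\item For every $\varepsilon>0$, $\sigma(X_N)\subset K'_\varepsilon$ for large $N$.
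\item Let $\rho\in K'\setminus K$ and $\varepsilon>0$ satisfy
$(\rho-2\varepsilon,\rho+2\varepsilon)\cap K'=\{\rho\}$, and put
$J=(\rho-\varepsilon,\rho+\varepsilon)$. For large $N$, the matrix $X_N$ has
exactly $k(\rho)+\ell(\rho)$ eigenvalues in $J$.
\item With $F_N=E_{A_N}(\{\Omega_1(\rho)\})$ and
$\widetilde F_N=E_{\tB_N}(\{\Omega_2(\rho)\})$,
\[
\|P_NE_{X_N}(J)P_N-c_1(\rho)F_N\|\to0,\qquad
\|Q_NE_{X_N}(J)Q_N-c_2(\rho)\widetilde F_N\|\to0.
\]
\item If $\ell(\rho)=0$, then $\|F_N\xi\|^2\to c_1(\rho)$ uniformly over unit
vectors $\xi$ in the range of $E_{X_N}(J)$. If $k(\rho)=0$, then
$\|\widetilde F_N\xi\|^2\to c_2(\rho)$ uniformly over unit vectors $\xi$ in the
range of $E_{X_N}(J)$.
\end{enumerate}
\end{thm}

Eigenvalues are counted with multiplicity, but see Remark \ref{rem:simple}. We
shall see that if $k(\rho)=0$, one factor of $c_1(\rho)F_N$ vanishes for large
$N$, and the product is then read as zero. The same applies to
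$c_2(\rho)\widetilde F_N$ if $\ell(\rho)=0$.

\subsection{Multiplicative perturbations of nonnegative matrices}
Here $K=\supp(\mu\boxtimes\nu)$, and the spikes are assumed to be positive. The
matrix $Y_N=\tB_N^{1/2}A_N\tB_N^{1/2}$ has the same eigenvalues as $X_N$.

\begin{thm}[{\cite[Theorem 2.3]{BBCF}}, corrected]\label{thm:pos}
In the positive model, assertions \textup{(1)--(4)} hold almost surely, with
$E_{Y_N}(J)$ in place of $E_{X_N}(J)$ in the second half of \textup{(3)} and in
the second half of \textup{(4)}.
\end{thm}

In \cite{BBCF} these two halves are printed with $X_N$. Exchanging the roles of
$A_N$ and $B_N$ leads to $Y_N$, and Example \ref{ex} shows that the difference
matters. Both $X_N$ and $Y_N$ appear in the same way in \cite{DJ}.

\subsection{Multiplicative perturbations of unitary matrices}
Here $\mu$ and $\nu$ have nonzero first moments,
$K=\supp(\mu\boxtimes\nu)\ne\T$, and intervals centred at $\rho$ are arcs.

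\begin{thm}[{\cite[Section 2.3]{BBCF}}]\label{thm:uni}
In the unitary model, assertions \textup{(1)--(4)} hold almost surely.
\end{thm}

\section{Free convolutions}

\subsection{Analytic subordination}
If $a,b$ are free with distributions $\mu,\nu$, then the distribution of $a+b$,
$a^{1/2}ba^{1/2}$ or $ab$, according to the model, is $\mu\boxplus\nu$ or
$\mu\boxtimes\nu$. Both operations are commutative. Put
\[
G_\mu(z)=\int\frac{d\mu(t)}{z-t},\qquad
\psi_\mu(z)=\int\frac{tz}{1-tz}\,d\mu(t).
\]
The function $G_\mu$ is injective near $\infty$. In the multiplicative models
the first moment is nonzero, so $\psi_\mu$ is injective near $0$. Hence the
equations
\begin{equation}\label{subord}
G_{\mu\boxplus\nu}=G_\mu\circ\omega_1=G_\nu\circ\omega_2,\qquad
\psi_{\mu\boxtimes\nu}=\psi_\mu\circ\omega_1=\psi_\nu\circ\omega_2
\end{equation}
determine analytic germs $\omega_1,\omega_2$ fixing $\infty$, respectively $0$.
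The subordination functions of Voiculescu and Biane \cite{V93,Biane} are the
analytic continuations of these germs. We need only the germs, because our
argument produces their continuation. In all three models $\C\setminus K$ is
connected, so the continuation is unique. It is convenient to write
\[
g_n(z,t)=\frac1{\omega_n(z)-t}\quad\text{(additive)},\qquad
g_n(z,t)=\frac1{z-tz\,\omega_n(1/z)}\quad\text{(multiplicative)}.
\]

\subsection{Strong asymptotic freeness}
A sequence of tuples of matrices converges \emph{strongly} to a tuple in a
$C^*$-algebra with a faithful trace if the normalized trace and the norm of
every $*$-polynomial converge.

\begin{thm}[{Collins and Male \cite[Theorem 1.4]{CM}}]\label{thm:CM}
If a deterministic pair $(A_N,B_N)$ converges strongly to $(a,b)$, then almost
surely $(A_N,B_N,U_N)$ converges strongly to $(a,b,u)$, where $u$ is a Haar
unitary free from $\{a,b\}$.
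\end{thm}

Suppose that there are no spikes. By invariance of Haar measure we may take
$A_N$ and $B_N$ diagonal. We may also order their entries so that the pairs
$((A_N)_{ii},(B_N)_{ii})$ have limiting distribution $\mu\otimes\nu$, as a
random ordering does with high probability. All these pairs approach
$\supp(\mu\otimes\nu)$, so $(A_N,B_N)$ converges strongly and the theorem
applies. Since changing boundedly many eigenvalues does not affect limits of
normalized traces, we have the following two facts almost surely.
\begin{itemize}
\item[(F1)] With or without spikes, the normalized trace of every polynomial in
$A_N$ and $\tB_N$ (in $A_N^{1/2}$ and $\tB_N$ for the positive model) converges
to its value at a free pair with distributions $\mu,\nu$.
\item[(F2)] Without spikes, for every $\varepsilon>0$ we have
$\sigma(X_N)\subset K_\varepsilon$ for large $N$.
\end{itemize}

\section{Preliminary results}

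\subsection{Counting eigenvalues with a matrix-valued measure}
The following lemma is deterministic. Its hypothesis \eqref{obs} is a
quantitative form of the Hautus observability test from control theory
\cite{Hautus}.

\begin{lem}\label{lem:count}
Let $X_N$ be normal $N\times N$ matrices and $V_N$ be $N\times r$ matrices, all
of uniformly bounded norm. Suppose that the measures
$\Sigma_N=V_N^*E_{X_N}(\cdot)V_N$ converge weakly to a measure $\Sigma$. Let
$\rho\in\C$ and $c>0$ be such that, for large $N$,
\begin{equation}\label{obs}
\|(X_N-\rho)\xi\|+\|V_N^*\xi\|\ge2c\|\xi\|,\qquad\xi\in\C^N.
\end{equation}
Then for every sufficiently small open disc $D$ centred at $\rho$, we have
$\overline D\cap\supp\Sigma\subset\{\rho\}$ and
\[
\Sigma_N(D)\to\Sigma(\{\rho\}),\qquad
\rank E_{X_N}(D)=\rank\Sigma(\{\rho\})\quad\text{for large }N.
\]
\end{lem}

\begin{proof}
Let $D$ have radius at most $c$. For $\xi$ in the range of $E_{X_N}(D)$ we have
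$\|(X_N-\rho)\xi\|\le c\|\xi\|$, and so $\|V_N^*\xi\|\ge c\|\xi\|$. Thus
$T_N=V_N^*E_{X_N}(D)$ has the same rank as $E_{X_N}(D)$, and its nonzero
singular values are at least $c$. Since $\Sigma_N(D)=T_NT_N^*$,
\begin{equation}\label{gap}
\rank E_{X_N}(D)=\rank\Sigma_N(D)\le r,\qquad
\sigma(\Sigma_N(D))\subset\{0\}\cup[c^2,\infty).
\end{equation}
Every neighbourhood of a point of $\supp\Sigma$ meets $\sigma(X_N)$ for large
$N$. Hence the open disc of radius $c$ contains at most $r$ points of
$\supp\Sigma$, and $\overline D\cap\supp\Sigma\subset\{\rho\}$ when $D$ is
small. For such $D$, weak convergence gives $\Sigma_N(D)\to\Sigma(\{\rho\})$.
The eigenvalues of $\Sigma_N(D)$ then converge to those of $\Sigma(\{\rho\})$.
They avoid $(0,c^2)$ by \eqref{gap}, so the two ranks are eventually equal.
\end{proof}

\subsection{The resolvent near infinity}
From now on $A_N$ and $B_N$ are diagonal, with the spikes listed first. This
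loses no generality, by invariance of Haar measure. We often omit the index
$N$. The three models have the common form
\[
X=H+L\tB M,\qquad
(H,L,M)=(A,I,I),\quad(0,A^{1/2},A^{1/2}),\quad(0,A,I).
\]
Put $R(z)=(z-X)^{-1}$.

We use concentration of Haar measure \cite[Corollary 17]{MM}: if
$\varphi\colon{\rm U}(N)\to\R$ is $\Lambda$-Lipschitz for the Hilbert--Schmidt
norm, then
$\mathbb P(|\varphi(U)-\E\varphi(U)|\ge t)\le2e^{-Nt^2/(12\Lambda^2)}$.
With the resolvent identity and the Borel--Cantelli lemma, this gives
\begin{equation}\label{conc}
x^*R(z)y-\E[x^*R(z)y]\to0\quad\text{almost surely}
\end{equation}
for each large $z$, whenever $x,y$ are vector functions of $U$ whose norms and
Lipschitz constants are bounded in $N$.

The next computation is the Schwinger--Dyson argument of Pastur and Vasilchuk
\cite{PV,Vas}; see also \cite{Kargin}. For large $z$ it needs no stability
estimate.

\begin{prop}\label{prop:res}
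There is $z_0$ such that $\|\E R(z)-g_1(z,A_N)\|\to0$ whenever $|z|>z_0$.
\end{prop}

\begin{proof}
For Hermitian $Z$, the law of $\tB$ is invariant under conjugation by
$e^{itZ}$. Differentiating $\E R$ at $t=0$ gives
\[
\E[RL(Z\tB-\tB Z)MR]=0,
\]
and by linearity this holds for every matrix $Z$. Take $Z=e_ae_b^*$, multiply
on the right by $e_be_a^*M$, and sum over $a,b$. Using
$\sum_{a,b}e_ae_b^*We_be_a^*=\Tr(W)I$ and $RL\tB M=R(z-H)-I$, we get
\begin{equation}\label{SD}
\E\big[\tr(\tB MR)\,RLM\big]=\E\big[\tr(MR)\,(R(z-H)-I)\big].
\end{equation}
By (F1) and the Neumann series, $\tr(MR)$ and $\tr(\tB MR)$ converge almost
surely and boundedly to deterministic limits $u(z)$ and $v(z)$. As
$z\to\infty$, the function $zv(z)$ stays bounded and $zu(z)$ tends to
$\lim_N\tr M\ne0$. So $s=v/u$ is defined and bounded near $\infty$. By bounded
convergence, \eqref{SD} yields $\|\E[R](z-H-sLM)-I\|\to0$. For large $z$ the
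matrix $z-H-sLM$ has a uniformly bounded inverse, whence
\[
\|\E R-(z-H-sLM)^{-1}\|\to0.
\]
This inverse is $(z-s-A)^{-1}$ in the additive model and $(z-sA)^{-1}$ in the
multiplicative ones. Taking normalized traces and using (F1), we obtain
\[
G_{\mu\boxplus\nu}(z)=G_\mu(z-s),\qquad\text{respectively}\qquad
\psi_{\mu\boxtimes\nu}(1/z)=\psi_\mu(s/z).
\]
Since $s$ is bounded, \eqref{subord} and local injectivity give
$z-s=\omega_1(z)$, respectively $s/z=\omega_1(1/z)$, for large $z$.
\end{proof}

\begin{lem}\label{lem:cont}
The functions $\Omega_n$ continue meromorphically to $\C\setminus K$. Let
$\rho\notin K$ and $t\in\C$, with $t\ne0$ in the multiplicative models. Then
$g_n(\cdot,t)$ has a pole at $\rho$ if and only if $\Omega_n(\rho)=t$. This
does not happen if $n=1$ and $t\in\supp\mu$, or if $n=2$ and $t\in\supp\nu$.
In the multiplicative models, it does not happen at $\rho=0$ either.
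\end{lem}

\begin{proof}
By symmetry take $n=1$. Given $\alpha\in\supp\mu$, consider a model without
spikes in which $(A_N)_{11}=\alpha$. By Proposition \ref{prop:res} and
\eqref{conc}, almost surely $e_1^*R(z)e_1\to g_1(z,\alpha)$ for a countable
dense set of large $z$. By (F2), any weak limit point of the measures
$e_1^*E_{X_N}(\cdot)e_1$ is supported in $K$. Its Cauchy transform continues
$g_1(\cdot,\alpha)$ analytically to $\C\setminus K$.

Solving for $\omega_1$, with $\alpha\ne0$ in the multiplicative models, gives
the meromorphic continuation. The description of the poles is now immediate
from the definition of $g_1$, except at $\rho=0$ in the multiplicative models.
There we write $g_1(z,t)=(z-ts(z))^{-1}$ and $\Omega_1(z)=z/s(z)$, with $s$
meromorphic. The case $t=\alpha\ne0$ shows that $s$ does not vanish at $0$. So
$g_1(\cdot,t)$ has no pole at $0$, and $\Omega_1(0)=0\ne t$.
\end{proof}

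\section{Proofs of the main results}

The three models are treated together. Put
\[
f_j=U^*e_j,\qquad w_j=M^*f_j,\qquad V=[e_1,\dots,e_p,w_1,\dots,w_q],
\]
so that $\tB f_j=\tau_jf_j$. We check the two hypotheses of Lemma
\ref{lem:count} for this $N\times(p+q)$ matrix $V$.

\subsection{Reduction to a $(p+q)\times(p+q)$ matrix measure}

\begin{lem}\label{lem:obs}
Almost surely, for every $\rho\notin K$ there is $c>0$ such that \eqref{obs}
holds for large $N$.
\end{lem}

\begin{proof}
As in \cite{BBCF}, replace the spikes of $A$ and $B$ by fixed points
$\alpha\in\supp\mu$ and $\beta\in\supp\nu$. Mark the resulting matrices with a
prime. Then
\[
X-X'=(H-H')+(L-L')\tB M+L'(\tB-\tB')M+L'\tB'(M-M').
\]
Each of $H-H'$, $L-L'$ and $M-M'$ is a fixed linear combination of the
$e_ie_i^*$ with $i\le p$, and $(\tB-\tB')M=\sum_j(\tau_j-\beta)f_jw_j^*$. The
second term vanishes in the additive model. In the other models
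$e_i^*\tB M=L_{ii}^{-1}e_i^*X$ for $i\le p$, where $L_{ii}$ is a fixed nonzero
number. Therefore, with constants independent of $N$,
\[
\|(X-X')\xi\|\le C(\|V^*\xi\|+\|V^*X\xi\|)
\le C'(\|V^*\xi\|+\|(X-\rho)\xi\|).
\]
The matrix $X'$ is normal, so (F2) gives, for large $N$,
\[
\tfrac12\operatorname{dist}(\rho,K)\|\xi\|\le\|(X'-\rho)\xi\|
\le\|(X-\rho)\xi\|+\|(X-X')\xi\|.
\]
The two inequalities together give \eqref{obs}.
\end{proof}

\subsection{Convergence of $\Sigma_N$}
Let $Y$ be $\tB+A$, $\tB^{1/2}A\tB^{1/2}$ or $\tB A$, according to the model.
Then $UYU^*$ is the model built from $(B,A,U^*)$ in place of $(A,B,U)$. Put
$h_j(z)=g_2(z,\tau_j)$ in the additive and unitary models, and
$h_j(z)=(zg_2(z,\tau_j)-1)/\tau_j$ in the positive model.

\begin{prop}\label{prop:conv}
Almost surely, $\Sigma_N=V^*E_X(\cdot)V$ converges weakly to a measure $\Sigma$
such that, for large $z$,
\begin{equation}\label{Phi}
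\int\frac{d\Sigma(t)}{z-t}=
\Diag\big(g_1(z,\theta_1),\dots,g_1(z,\theta_p),h_1(z),\dots,h_q(z)\big).
\end{equation}
\end{prop}

\begin{proof}
Fix a large $z$. We claim that $V^*R(z)V$ converges almost surely to the right
side of \eqref{Phi}. For the entries $e_i^*Re_{i'}$ this follows from
Proposition \ref{prop:res} and \eqref{conc}. The entries $e_i^*Rw_j$ and
$w_j^*Re_i$ change sign when $U$ is replaced by $-U$. They therefore have mean
zero, and tend to zero by \eqref{conc}.

For the remaining entries, Proposition \ref{prop:res} and \eqref{conc}, applied
to $UYU^*$, give
\[
y_{jj'}:=f_j^*(z-Y)^{-1}f_{j'}\to\delta_{jj'}\,g_2(z,\tau_j).
\]
In the additive model $w_j^*Rw_{j'}=y_{jj'}$. In the unitary model
$X=\tB^*Y\tB$, so $w_j^*Rw_{j'}=\overline{\tau_j}\tau_{j'}y_{jj'}$. In the
positive model put $S=\tB^{1/2}A^{1/2}$, so that $X=S^*S$, $Y=SS^*$ and
$w_j=\tau_j^{-1/2}S^*f_j$. Since $SRS^*=z(z-Y)^{-1}-I$, we have
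$w_j^*Rw_{j'}=(\tau_j\tau_{j'})^{-1/2}(zy_{jj'}-\delta_{jj'})$. This proves the
claim.

Almost surely the claim holds for a countable dense set of large $z$. The
$\Sigma_N$ are uniformly bounded positive matrix measures on a fixed compact
subset of $\Gamma$, and every weak limit point $\Sigma$ satisfies \eqref{Phi}.
This determines the moments $\int t^m\,d\Sigma$ and their adjoints
$\int\overline t^{\,m}\,d\Sigma$. By the Weierstrass theorem on $\R$ or $\T$,
it determines $\Sigma$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:add}, \ref{thm:pos} and \ref{thm:uni}}
We work on the almost sure event of Lemma \ref{lem:obs} and Proposition
\ref{prop:conv}. On it, Lemma \ref{lem:count} applies at every $\rho\notin K$.

\emph{The atoms of $\Sigma$.}
By Lemma \ref{lem:count}, $\supp\Sigma$ has no accumulation point outside $K$.
So the left side of \eqref{Phi} is meromorphic on the connected set
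$\C\setminus K$, with only simple poles and with residue $\Sigma(\{\rho\})$ at
$\rho$. The identity \eqref{Phi} thus holds throughout this set. By Lemma
\ref{lem:cont}, the entry $g_1(\cdot,\theta_i)$ has a pole at $\rho$ exactly
when $\Omega_1(\rho)=\theta_i$, and $h_j$ has one exactly when
$\Omega_2(\rho)=\tau_j$. Differentiating the denominator of
$g_1(\cdot,\theta_i)$ shows that its residue at a pole is $c_1(\rho)$. Hence
\begin{equation}\label{atom}
\rank\Sigma(\{\rho\})=k(\rho)+\ell(\rho),\qquad
\Sigma(\{\rho\})_{ii}=\begin{cases}c_1(\rho),&\theta_i=\Omega_1(\rho),\\
0,&\text{otherwise},\end{cases}
\end{equation}
for $i\le p$, and $\Sigma(\{\rho\})$ is diagonal.

\emph{Assertions \textup{(1)} and \textup{(2)}: eigenvalues.}
By Lemma \ref{lem:count} and \eqref{atom}, every sufficiently small disc $D$
centred at $\rho\notin K$ contains exactly $k(\rho)+\ell(\rho)$ eigenvalues of
$X_N$ for large $N$. The compact set
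$\{|z|\le\sup_N\|X_N\|\}\setminus K'_\varepsilon$ is covered by finitely many
such discs with $k(\rho)+\ell(\rho)=0$, and (1) follows. For $\rho$ and $J$ as
in (2), assertion (1) gives $E_{X_N}(J)=E_{X_N}(D)$ for small $D$ and large
$N$. This proves (2).

\emph{Assertions \textup{(3)} and \textup{(4)}: eigenvectors.}
Write $\Pi_N=E_{X_N}(J)$. The matrix $P_N\Pi_NP_N$ is the upper left
$p\times p$ block of $\Sigma_N(D)$, padded with zeros, and
$\Sigma_N(D)\to\Sigma(\{\rho\})$. If $k(\rho)>0$, the first half of (3) is
therefore \eqref{atom}. If $k(\rho)=0$, the block tends to zero. In that case,
by Lemma \ref{lem:cont}, there are two possibilities. Either $\Omega_1(\rho)$
is neither a spike nor a point of $\supp\mu$, and $F_N=0$ for large $N$. Or the
model is multiplicative and $\Omega_1(\rho)=0$, so that $\omega_1$ has a pole
at $1/\rho$ and $c_1(\rho)=0$. So the first half of (3) holds in all cases.

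Now let $\ell(\rho)=0$. For large $N$, both $\Pi_N$ and $F_N$ have rank
$k(\rho)$. Hence $\Pi_NF_N\Pi_N$ on the range of $\Pi_N$ has the same
eigenvalues as $F_N\Pi_NF_N$ on the range of $F_N$. By (3) these all tend to
$c_1(\rho)$. This is the first half of (4).

Applying the first halves to $UYU^*$ gives the second halves of (3) and (4),
with $Y$ in place of $X$. This proves Theorem \ref{thm:pos}, and also Theorem
\ref{thm:add}, where $Y=X$. In the unitary model $E_X(J)=\tB^*E_Y(J)\tB$, and
the unitary $\tB$ commutes with $Q_N$ and $\widetilde F_N$. So the statements
for $Y$ and for $X$ are equivalent, and Theorem \ref{thm:uni} follows.\qed

\begin{rem}\label{rem:simple}
In \cite{BBCF}, assertion (2) is worded as the cardinality of a set and proved
with multiplicities. The two readings agree, because almost surely the
eigenvalues in $J$ are simple for large $N$.

Indeed, the number of distinct eigenvalues of $X$ is the rank of
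$(\Tr X^{a+b})_{0\le a,b<N}$, so it is maximal on an open subset of
${\rm U}(N)$ of full measure. There the eigenvalues and eigenprojections are
smooth, so the compression of a derivative of $X$ to an eigenspace is scalar.
If $\xi,\eta$ are orthonormal eigenvectors for the same $\lambda\in J$, it
follows that $\eta^*L(Z\tB-\tB Z)M\xi=0$ for all $Z$. This means that $\tB$
commutes with $M\xi\eta^*L$. That matrix is nonzero, since $\lambda\ne0$ in the
multiplicative models. So $M\xi$ is an eigenvector of $\tB$. The equation
$X\xi=\lambda\xi$ then makes $\xi$ an eigenvector of $A$, and hence of $\tB$.
As $V^*\xi\ne0$ by \eqref{obs}, one of the two corresponding eigenvalues is a
spike. But $\mu$ and $\nu$ are not point masses, so for large $N$ the
dimensions of two such eigenspaces add up to at most $N$. Almost surely they
meet only in $0$.
\end{rem}

\begin{example}\label{ex}
We show that $Y_N$ cannot be replaced by $X_N$ in Theorem \ref{thm:pos}. Take
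$q=1$ and let $\tau=\tau_1$ be large, with all other data fixed. Put
$m_\gamma=\int t^\gamma\,d\mu(t)$, $f=f_1$ and $w=A^{1/2}f$. Since $f$ is
uniform on the unit sphere, $\|w\|^2\to m_1$ and $f^*w\to m_{1/2}$ almost
surely. The norm of $X_N-\tau ww^*$ is bounded independently of $N$ and $\tau$.
So for large $N$, exactly one eigenvalue of $X_N$ is of order $\tau$, and it
has a unit eigenvector $\xi=w/\|w\|+O(1/\tau)$. Thus
\[
|f^*\xi|^2=m_{1/2}^2/m_1+O(1/\tau),
\]
and $m_{1/2}^2<m_1$ because $\mu$ is not a point mass.

On the other hand, \eqref{subord} gives $\omega_2(x)=m_1x+O(x^2)$ near $0$.
Hence $\Omega_2(\rho)=\tau$ has a solution $\rho\sim m_1\tau$, with $k(\rho)=0$
and $\ell(\rho)=1$, and $c_2(\rho)\to1$ as $\tau\to\infty$. The second halves
of (3) and (4), if stated for $X_N$, would give $|f^*\xi|^2\to c_2(\rho)$ as
$N\to\infty$. This is false for large $\tau$.
\end{example}

\end{document}
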